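# Excess Families of Lines on Smooth Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lines on the Dwork quintics move in families larger than a count of constants predicts. We determine the structure of such families on every smooth Calabi–Yau complete intersection, in every dimension. An excess family consists of the lines in the fibres of a scroll. The base of the scroll is of general type, and its Abel–Jacobi map is nonzero. The lines therefore have the expected dimension whenever the primitive Hodge structure is irreducible. The same description settles the case of equality in Yu's recent bound for lines on hypersurfaces of degree $d\ge n$ in $\mathbb P^n$. These results follow from a classification of the subvarieties whose Fujita invariant is at least their codimension and exceeds that of a linear section. We also deduce that a smooth hypersurface of degree at least four and dimension $2r+1$, over a number field, contains only finitely many $r$-planes defined over that field.

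> *The lines are fallen unto me in pleasant places.* (Psalm 16:6)

## 1 Introduction

### 1.1 Lines on the quintic and on other hypersurfaces

A general quintic threefold contains 2875 lines, whereas each member of the Dwork pencil contains infinitely many. For the Fermat quintic these form 50 cones over plane quintic curves [1]. For a general member, Mustaţă found two families parametrized by curves of genus 626 [2]. Candelas, de la Ossa, van Geemen and van Straten wrote these families down and recognised the curves as covers of the Wiman pencil [3]. Zagier extended their construction to all odd degrees [4].

The cohomology of the Dwork quintics is also unusual. It splits, and the numerator of the zeta function factorises [5]. In [3, §1.5] the Abel–Jacobi map of the lines is proposed as the explanation. Since these threefolds are highly symmetric, one may ask how much of this picture survives when nothing is known about the equation except that it is smooth.

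We work over $\mathbb C$. Throughout, $X\subset\mathbb P^n$ is a smooth complete intersection of dimension $m$ and degrees $d_1,\dots,d_s\ge2$, with $s\geq 1$. We write
$$K_X=\mathcal O(-i),\qquad i=n+1-\sum d_j .$$
Each component of the scheme $F(X)$ of lines has dimension at least $m-3+i$, the expected dimension.

Debarre and de Jong conjectured that equality holds for Fano hypersurfaces. After partial results, among them [6, 7], this was proved by Yu [8]. Yu also showed that $\dim F(X)\le m-2$ for all smooth hypersurfaces with $i\le1$. The Dwork families attain this bound. We shall describe the structure of every family that does so.

### 1.2 Scrolls and the Fujita invariant

Let $Y\subset X$ be an irreducible subvariety of codimension $c$, with $1\le c\le m-1$ and arbitrary singularities. Let $\widehat Y$ be a resolution and $H$ the pulled back hyperplane class. The *Fujita invariant*
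$$a(Y)=\inf\{t\ge 0:\ K_{\widehat Y}+tH\text{ is pseudo-effective}\}$$
is independent of the resolution. It is large when $Y$ is covered by large families of curves [9]. A smooth linear section of codimension $c\le i$ has $a(Y)=i-c$.

We say that $Y$ is *fibred in $g$-planes*, or *in $g$-dimensional quadrics*, if some resolution has a fibration $\widehat Y\to B$ whose general fibre maps birationally onto a $g$-plane, or onto a $g$-dimensional quadric. Here $B$ is smooth and projective, and may be a point.

**Theorem 1.** *Suppose that $a(Y)\ge c$ and $a(Y)>i-c$. Then $i\le 2c$, and $Y$ is of one of the following types.*

| Type | $a(Y)$ | $Y$ is fibred in | $\dim B$ |
|---|---|---|---|
| I | $c+1$ | $c$-planes | $m-2c$ |
| II | $c$ | $c$-dimensional quadrics | $m-2c$ |
| III | $c\ge2$ | $(c-1)$-planes | $m-2c+1$ |

For $i\le1$ the second hypothesis follows from the first.

**Theorem 2.** *Let $Y$ be as in Theorem 1.*

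*(a) For types I and II, the pull-back $H^{m-c,c}_{\rm prim}(X)\to H^m(\widehat Y,\mathbb C)$ is nonzero and $p_g(B)>0$. In particular, $H^m_{\rm prim}(X,\mathbb Q)$ has a nonzero Hodge substructure all of whose types $(p,q)$ satisfy $p,q\ge c$.*

*(b) For type I, the canonical forms on $B$ obtained from $H^{m-c,c}_{\rm prim}(X)$ by integration along the planes separate any $2c-i+1$ points of a dense open subset of $B$. Hence, if $2c>i$, the canonical map of $B$ is birational onto its image and $B$ is of general type.*

Separation means that, given at most this number of distinct points, some form vanishes at all of them except any chosen one. Integration along the planes is the cohomological Abel–Jacobi map of the family.

### 1.3 Three consequences

**Corollary 3.** *Let $i\le1$ and $m\ge3$. Let $W$ be a component of $F(X)$ of dimension at least $m-3$, sweeping out $Y$. Then $Y$ is of type I, II or III, and the general line of $W$ lies in a fibre. For types II and III, $\dim W=m-3$. For type I, $\dim W=m-2$ and $W$ is birational to the bundle of lines in the fibres, over a base of general type.*

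*If $X$ is Calabi–Yau, this describes every component of $F(X)$. If moreover the Hodge structure $H^m_{\rm prim}(X,\mathbb Q)$ is irreducible, then only type III occurs and $F(X)$ has the expected dimension.*

Starr showed that a smooth hypersurface of degree at least three and dimension $2r$ contains finitely many $r$-planes [10]. In dimension $2r+1$ there can be infinitely many, but there is an arithmetic substitute.

**Corollary 4.** *Let $m=2r+1\ge3$ and $\sigma=\sum(d_j-1)\ge3$. The scheme of $r$-planes in $X$ has dimension at most one, and the normalization of every curve in it has gonality at least $\sigma$. If $X$ is defined over a number field $k$, then only finitely many of its $r$-planes are defined over $k$.*

For example, every smooth quartic or quintic threefold over a number field has finitely many lines defined over that field.

When $X$ is Fano, the subvarieties with $a(Y)\ge i$ are those that can compete with $X$ in Manin's conjecture.

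**Corollary 5.** *If $a(Y)\ge i\ge1$, then $c\ge i-1$. If $c=i-1$, then $Y$ is of type I, and if $c=i$, it is of type I, II or III. In particular, for $i=1$, a divisor with $a(Y)\ge1$ is fibred in lines or conics over a base that is not uniruled.*

### 1.4 Relation to earlier work

Theorem 1 implies $a(Y)\le\max\{c+1,\,i-c\}$. For lines on hypersurfaces this recovers Yu's inequality [8], whose proof uses Chern classes on the cone of lines through a point. Like that proof, ours restricts the gradient map of $X$ to a suitable complete subvariety of $Y$. The new point is the treatment of the boundary cases, where the resulting obstruction is nonzero. We show that it is then detected by a global cohomology class on $X$, and this forces the classification.

Our description of cohomology classes by polynomials is a form of Griffiths' residue construction [11]. Lemma 7 is a variant of the Koszul arguments of Mumford and Green [12]. For a curve of lines on a quintic threefold, the nonvanishing in Theorem 2(a) belongs to Clemens' theory of the infinitesimal Abel–Jacobi map; see [1] and [3, §1.5].

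The use of Fujita invariants to study families of curves is due to Lehmann and Tanimoto [9], who treated surfaces in prime Fano threefolds of index one in [13]. The Hilbert polynomial computation in §3.1 is standard in adjunction theory; compare [14].

We do not prove Clemens' conjecture. A covering family of rational curves of degree $e$ on a surface guarantees only $a(Y)\ge 2/e$, which is below our range when $e\ge3$.

### 1.5 Layout of this paper

In §2 we construct classes on $X$ and give a criterion for their restrictions to be nonzero. Theorems 1 and 2 are proved in §3. In §4 we return to lines and prove the corollaries. In §5 we look at particular hypersurfaces, which show that the statements are sharp in several respects. A homological lemma and the input from the minimal model program are placed in the Appendix.

## 2 Cohomology classes from polynomials

### 2.1 The Jacobian complex

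Write $\mathbb P^n=\mathbb P(V)$ and $N=\bigoplus\mathcal O_X(d_j)$. Since $X$ is smooth, the Jacobian matrix gives a surjection $V\otimes\mathcal O_X(1)\to N$. Its kernel $\mathcal E$ is an extension
$$0\to\mathcal O_X\to\mathcal E\to T_X\to0$$
whose class is a nonzero multiple of the hyperplane class.

Put $\mathcal F=\Lambda^c\mathcal E\otimes K_X$. The Koszul resolution of an exterior power of a kernel gives an exact sequence of vector bundles
$$0\to\mathcal F\to C^0\to\cdots\to C^c\to0,\qquad C^j=\Lambda^{c-j}V\otimes{\rm Sym}^jN\otimes\mathcal O(c-j-i). \tag{2.1}$$
It stays exact after any pull-back. Since all the degrees are at least two,
$$C^j\text{ is a sum of line bundles }\mathcal O(e)\text{ with }e\ge c+j-i. \tag{2.2}$$

There is a surjection $\mathcal F\to\Lambda^cT_X\otimes K_X=\Omega_X^{m-c}$ with kernel $\Omega^{m-c+1}_X$. Its connecting map is, up to a scalar, cup product with the hyperplane class. So the iterated connecting map of (2.1), followed by this surjection, takes values in the primitive classes:
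$$H^0(X,C^c)\to H^c(X,\mathcal F)\to H^{m-c,c}_{\rm prim}(X),\qquad P\mapsto\omega_P .$$

A resolution $\widehat Y$ has dimension $m-c$, so pulling back forms gives a map
$$\rho:\mathcal F|_{\widehat Y}\to K_{\widehat Y}.$$
It is surjective wherever $\widehat Y\to X$ is an immersion.

### 2.2 Restriction to a subvariety

Let $T\subset\widehat Y$ be a smooth irreducible closed subvariety, of dimension at least $c$, on which $\rho$ is not identically zero. Put $K=K_{\widehat Y}|_T$. In the rest of this section we assume, for some real number $a$, that
$$H^j(T,K(t))=0\qquad\text{for all } j<\dim T\text{ and all integers } t<a. \tag{2.3}$$

Dualising (2.1) on $T$ gives the exact sequence
$$0\to (C^c)^*\otimes K\to\cdots\to (C^0)^*\otimes K\to\mathcal F^*\otimes K\to0. \tag{2.4}$$
Its iterated connecting map sends $\rho$ to a class
$$\beta\in H^c\big(T,(C^c)^*\otimes K\big).$$
For $P\in H^0(X,C^c)$, let $\omega_P|_T$ denote the image of $\omega_P$ under $H^c(X,\Omega^{m-c}_X)\to H^c(\widehat Y,K_{\widehat Y})\to H^c(T,K)$. Then
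$$\omega_P|_T=\pm\,\beta\cdot P, \tag{2.5}$$
because both sides are the Yoneda product of $P$, the extension class of (2.1), and $\rho$.

**Lemma 6.** *Let $Q$ be a homogeneous polynomial of degree $e<a+c-i$ that is not identically zero on $T$. Then $Q\beta\ne0$. Moreover, if $a>i-c$, then $\dim T=c$.*

*Proof.* By (2.2), each $(C^j)^*\otimes K(e)$ is a sum of bundles $K(t)$ with $t\le i-c+e<a$. So
$$H^j\big((C^j)^*\otimes K(e)\big)=0\qquad\text{for }0\le j\le c-1.$$
By Lemma 10(b), the iterated connecting map of (2.4), twisted by $\mathcal O(e)$, is injective. It sends the nonzero section $Q\rho$ to $Q\beta$.

If $a>i-c$ we may take $Q=1$, so $\beta\ne0$. If $\dim T>c$, the group containing $\beta$ would vanish by (2.3). ∎

### 2.3 Multiplication by linear forms

To pass from $\beta$ to a class $\omega_P$, we must show that $\beta$ survives multiplication by polynomials. This needs an argument, since $T$ may have many sections of $\mathcal O(t)$ that are not polynomials.

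**Lemma 7.** *Suppose that $\dim T=c$ and $a\ge c$. If $a=c$, suppose also that $h^0(T,K(c))\le1$ and that the image of $T$ does not lie in a $c$-plane. Then, for $t\ge1$, no nonzero class in $H^c(T,K(-t))$ is annihilated by all linear forms.*

*Proof.* Choose linear forms $\ell_0,\dots,\ell_c$ with no common zero on $T$. Their Koszul complex gives an exact sequence
$$0\to K(-t)\to K(1-t)^{\oplus(c+1)}\to\cdots\to K(c-t)^{\oplus(c+1)}\to K(c+1-t)\to0. \tag{2.6}$$
Write $\partial$ for its iterated connecting map. Let $\gamma\in H^c(K(-t))$ be a nonzero class annihilated by all linear forms.

For $1\le p\le c-1$ we have $H^{c-p}(K(p+1-t))=0$, by (2.3). By Lemma 10(a),
$$\gamma=\partial u\qquad\text{for some nonzero }u\in H^0(K(c+1-t)).$$
By (2.3) again, such a section exists only if $t=1$ and $a=c$. In that case $u$ spans $H^0(K(c))$.

Now use (2.6) with $t=0$. For every linear form $\ell$ we have $\partial(\ell u)=\ell\gamma=0$. The groups $H^{c-1-p}(K(p+1))$ vanish for $0\le p\le c-2$, so Lemma 10(b) gives
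$$\ell u=\sum_j\ell_ju_j,\qquad u_j\in H^0(K(c))=\mathbb Cu .$$
Thus every linear form agrees on $T$ with a combination of $\ell_0,\dots,\ell_c$. The image of $T$ then lies in a $c$-plane, contrary to assumption. ∎

**Proposition 8.** *Assume the hypotheses of Lemma 7. Let $Q$ be a homogeneous polynomial, not identically zero on $T$, whose degree $e$ satisfies $e\le2c-i$ and $e<a+c-i$. Then there is a $P\in H^0(X,C^c)$, divisible by $Q$, with $\omega_P|_T\ne0$.*

*Proof.* Write $C^c=\bigoplus_\nu\mathcal O(e_\nu)$. By (2.2), $e_\nu\ge2c-i\ge e$. By Lemma 6, some component
$$Q\beta_\nu\in H^c(T,K(e-e_\nu))$$
is nonzero. Applying Lemma 7 repeatedly, we find a product $R$ of $e_\nu-e$ linear forms with $RQ\beta_\nu\ne0$. Take $P$ to have entry $RQ$ in position $\nu$ and zero elsewhere, and use (2.5). ∎

## 3 The subvarieties with large Fujita invariant

### 3.1 The adjoint fibration

The subvarieties $T$ will be found in the fibres of the fibration defined by $K_{\widehat Y}+aH$. The following proposition is proved in §6.2.

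**Proposition 9.** *Let $a=a(Y)>0$. There are a resolution $\widehat Y$ and a fibration $\pi:\widehat Y\to B$ onto a smooth projective variety, with general fibre $G$ of dimension $g\ge1$, having the following properties.*

*(a) $K_{\widehat Y}+aH\equiv\pi^*A+E$, with $A$ nef and big and $E$ effective.*

*(b) $H^j(G,\mathcal O_G)=0$ for $j>0$. For integers $t$, the number $h^0(G,K_G+tH)$ is zero if $t<a$ and at most one if $t=a$.*

*(c) For every integer $k$ with $1\le k\le\min\{a,g\}$, there is a smooth irreducible closed $T\subset G$ of dimension $k$ that satisfies (2.3) and meets the open set on which $\widehat Y\to X$ is an immersion. If $a$ is an integer, then $h^0(T,K(a))\le1$. If $k<g$, we can choose $T$ so that its image does not lie in a $k$-plane.*

We first see what this says about $G$ when $a$ is large. The morphism $G\to X$ is birational onto its image, so the polynomial
$$p(t)=\chi(G,K_G+tH)$$
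has degree $g$ and leading coefficient $H^g/g!$. By Kawamata–Viehweg vanishing, $p(t)=h^0(K_G+tH)$ for integers $t\ge1$. By (b), $p(0)=(-1)^g$, and $p$ vanishes at the integers $t$ with $0<t<a$. Counting zeros gives
$$a\le g+1. \tag{3.1}$$

If $a\ge g$, the $g$-th finite difference of $p$ gives $H^g=1+p(g)$. Also $K_G+aH$ is pseudo-effective by (a), so $G$ can map onto a $g$-plane only when $a=g+1$. There are thus two possibilities:
$$\begin{aligned}&a>g:&&\text{the image of }G\text{ is a }g\text{-plane, and }a=g+1;\\ &a=g:&&\text{the image of }G\text{ is a quadric.}\end{aligned} \tag{3.2}$$

### 3.2 The dimension of the fibres

We now prove Theorem 1. Assume that $a\ge c$ and $a>i-c$.

If $a>c+1$, then $g\ge c+1$ by (3.1). Proposition 9(c) then supplies a $T$ of dimension $c+1$, contradicting Lemma 6. Hence $a\le c+1$. It follows that $i<a+c\le2c+1$, so $i\le2c$.

Suppose next that $g>c$. Choose $T\subset G$ of dimension $c$ as in Proposition 9(c), with image not contained in a $c$-plane. Proposition 8, with $Q=1$, gives a class with $\omega_P|_T\ne0$. But $K_{\widehat Y}|_G\cong K_G$, so the restriction to $T$ factors through
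$$H^c(G,K_G)\cong H^{g-c}(G,\mathcal O_G)^*=0.$$
This is a contradiction, and so $g\le c$.

Since $c\le a\le g+1$, we have $g=c$ or $g=c-1$. If $g=c$, the two possibilities in (3.2) are types I and II. If $g=c-1$, then $a=c>g$ and we obtain type III. This proves Theorem 1. ∎

### 3.3 The Abel–Jacobi map

We turn to Theorem 2. For types I and II we have $g=c$, and we may take $T=G$. The hypotheses of Lemma 7 hold, since for $a=c$ the image of $G$ is a quadric. By Proposition 8, some $\omega_P$ has nonzero pull-back to $H^c(\widehat Y,K_{\widehat Y})$.

Let $L\subset H^m_{\rm prim}(X,\mathbb Q)$ be the orthogonal complement of the kernel of the pull-back. It is a nonzero Hodge substructure and embeds in $H^m(\widehat Y,\mathbb Q)$. Since $\dim\widehat Y=m-c$, its types satisfy $p,q\le m-c$, which is to say $p,q\ge c$.

By Serre duality and Hodge symmetry, $\widehat Y$ carries a nonzero holomorphic $(m-2c)$-form. The general fibre of $\pi$ is rational, so this form comes from $B$. Thus $p_g(B)>0$, which proves (a).

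Now let $Y$ be of type I. After blowing up $B$, we may assume that the planes $\Lambda_b$ define a morphism from $B$ to the Grassmannian. This morphism is birational onto its image, because $\widehat Y\to Y$ is birational. We may therefore take $\widehat Y$ to be the corresponding $\mathbb P^c$-bundle. Integration along the fibres is an isomorphism
$$H^c(\widehat Y,K_{\widehat Y})\cong H^0(B,K_B),$$
and the form attached to $\omega_P$ vanishes at $b$ exactly when $\omega_P|_{\Lambda_b}=0$.

Choose a dense open subset of $B$ on which the planes are distinct and $\rho|_{\Lambda_b}\ne0$. Take distinct points $b_0,\dots,b_e$ in it, with $e\le2c-i$. For each $j\ge1$, choose a linear form that vanishes on $\Lambda_{b_j}$ but not on $\Lambda_{b_0}$, and let $Q$ be their product.

On $T=\Lambda_{b_0}$ we have $K=\mathcal O(-c-1)$, so (2.3) holds with $a=c+1$. Proposition 8 gives a multiple $P$ of $Q$ whose form is nonzero at $b_0$. Since $P$ vanishes on $\Lambda_{b_1},\dots,\Lambda_{b_e}$, equation (2.5) shows that this form vanishes at $b_1,\dots,b_e$. When $2c>i$ the canonical map is therefore generically injective, hence birational onto its image. This proves (b). ∎

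## 4 A return to the families of lines

### 4.1 The components of the scheme of lines

Let $W$ be an irreducible family of lines sweeping out $Y$. The strict transform $C\subset\widehat Y$ of a general member is a free rational curve. Its deformations have dimension $-K_{\widehat Y}\cdot C+\dim Y-3$, and $-K_{\widehat Y}\cdot C\ge2$ [15, II.3]. Pseudo-effective divisors have nonnegative degree on $C$. Hence
$$\dim W-\dim Y+3\ \le\ -K_{\widehat Y}\cdot C\ \le\ a(Y). \tag{4.1}$$
In particular, $X$ itself can be covered by lines only if $i\ge2$.

Now let $W$ be as in Corollary 3. Then $c\ge1$, and (4.1) gives $a(Y)\ge c$. So Theorem 1 applies.

If $Y$ is of type I, then $B$ is of general type, because $2c\ge2>i$. It is not uniruled, so $C$ lies in a fibre. The lines in the fibres form an irreducible family of dimension
$$(m-2c)+2(c-1)=m-2.$$
This family contains the component $W$, and so equals it. A general one of these lines determines its fibre, since $\widehat Y\to Y$ is birational.

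If $Y$ is of type II or III, then $a(Y)=c$, and both inequalities in (4.1) are equalities. Thus $\dim W=m-3$ and $(K_{\widehat Y}+cH)\cdot C=0$. By Proposition 9(a), $\pi^*A\cdot C=0$. Since $A$ is big and $C$ is general in a covering family, $C$ lies in a fibre.

Finally, let $X$ be Calabi–Yau. Then every component of $F(X)$ has dimension at least $m-3$. The substructure in Theorem 2(a) is proper, because $H^{m,0}(X)\ne0$. So types I and II cannot occur when the primitive Hodge structure is irreducible. This proves Corollary 3. ∎

### 4.2 Linear spaces of maximal dimension

In Corollary 4 we have $i=2r+2-\sigma<2r$. Let $\Sigma$ be an irreducible family of $r$-planes, of dimension one or two, sweeping out $Y$. The lines in these planes through a general point of $Y$ depend on at least $r-1$ parameters. So $a(Y)\ge r+1$, by (4.1).

Suppose that $\dim Y=r+2$. If $r=1$, then $X$ is covered by lines, although $i\le1$. If $r\ge2$, then $c=r-1$ and $a(Y)\ge r+1>i-c$, so Theorem 1 gives $a(Y)\le r$. Both are impossible.

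Hence $\dim Y=r+1$, and $Y$ is of type I over a curve $B$ of positive genus. A general plane of $\Sigma$ has no nonconstant rational map to $B$, so it is a fibre. Thus $\Sigma$ is a curve with normalization $B$. In particular, there is no two-dimensional family.

By Theorem 2(b), canonical forms on $B$ separate any $\sigma-1$ points of a dense open subset. Suppose that $B\to\mathbb P^1$ had degree at most $\sigma-1$. Some form would vanish at all but one point of a general fibre, and its trace would be a nonzero holomorphic form on $\mathbb P^1$. So the gonality of $B$ is at least $\sigma\ge3$, and its genus is at least three.

By Faltings' theorem [16], each of the finitely many curves of $r$-planes has finitely many points over any number field. This proves Corollary 4. ∎

### 4.3 Subvarieties of Fano complete intersections

In Corollary 5 the inequality $a(Y)>i-c$ is automatic. If $c\le i$, we also have $a(Y)\ge c$, so Theorem 1 applies and gives $i\le a(Y)\le c+1$. Thus $c\ge i-1$, with equality only for type I. For $i=c=1$, type III does not occur, and Theorem 2(a) shows that the base is not uniruled. ∎

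## 5 Special hypersurfaces

### 5.1 The Dwork pencil and the zeta function

For the curves of lines in [3] we have $m=3$, $i=0$ and $c=1$. The map of §3.3 is the Abel–Jacobi map
$$H^1(X,\Omega^2_X)\to H^0(B,K_B)$$
considered there. Zagier's families, in odd degree $d\ge5$, have dimension $d-4=m-2$. They too are therefore of type I.

The effect on the zeta function is general. Suppose that $X$ is defined over a number field, that $i\le0$, and that $\dim F(X)=m-2\ge1$. Take a component of this dimension, and let $\widehat Y$ now denote a resolution of the union of the conjugates of the variety it sweeps out. The pull-back
$$H^m_{\rm prim}(X,\mathbb Q_\ell)\to H^m(\widehat Y,\mathbb Q_\ell)\cong H^{m-2c}(\widehat Y,\mathbb Q_\ell)(-c)$$
is Galois equivariant. It is nonzero by Theorem 2, and it has a nonzero kernel because $H^{m,0}(X)\ne0$.

The primitive Galois representation is therefore reducible. At almost every prime, with residue field $\mathbb F_q$, the Frobenius eigenvalues on the image are divisible by $q^c$. For the Dwork quintics, this divisibility is visible in the factors $R_{\mathcal A}$ and $R_{\mathcal B}$ of [5].

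### 5.2 The Fermat hypersurfaces

Let $m>2c$ and $d\geq m+1$, and write the Fermat equation as
$$\sum_{j=1}^c(u_j^d+v_j^d)+\sum_{k=0}^{m-2c+1}z_k^d=0.$$
Fix a zero of $u_j^d+v_j^d$ on each of the $c$ coordinate lines. Join these points to a variable point of
$$B=\Big\{\sum z_k^d=0\Big\}\subset\mathbb P^{m-2c+1}.$$
This gives a subvariety of type I, with $K_B=\mathcal O_B(2c-i)$. Canonical forms cannot separate $2c-i+2$ collinear points of $B$, so Theorem 2(b) is sharp for every $c$.

For $m=2c+1$, the base is a smooth plane curve, of gonality $d-1$. So the gonality bound of Corollary 4 is attained in every degree $d\ge4$, by the same construction.

### 5.3 Hypersurfaces containing a monoid

Let $m\ge3$ and $d=m+1$. Take general forms $A_{d-1}$ and $A_d$, of the indicated degrees, in $x_1,\dots,x_m$. Take also a general form $R$ of degree $d-1$ in all the variables. The hypersurface
$$x_0A_{d-1}+A_d+x_{m+1}R=0$$
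is smooth, by Bertini's theorem and because its hyperplane section $Y=\{x_{m+1}=0\}$ has only one singular point.

Projection from that point makes $Y$ birational to $\mathbb P^{m-1}$. General lines of $\mathbb P^{m-1}$ become curves of degree $d$, so $a(Y)\ge m/(m+1)$. On the other hand $Y$ is rational, so Corollary 5 gives $a(Y)<1$, and $Y$ is fibred in neither lines nor conics. For divisors, the threshold $1$ in Theorem 1 therefore cannot be replaced by any smaller constant.

The other restrictions are also needed. Linear sections of Fano hypersurfaces of large index show that the inequality $a(Y)>i-c$ must be strict. A line on a very general quintic threefold shows that Theorem 2(a) fails for type III.

## 6 Appendix

### 6.1 Iterated connecting maps

**Lemma 10.** *Let $0\to M\to M^0\to\cdots\to M^c\to0$ be an exact sequence of sheaves, with $c\ge1$. Let $\partial:H^0(M^c)\to H^c(M)$ be the iterated connecting map.*

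*(a) If $H^{c-p}(M^p)=0$ for $1\le p\le c-1$, then the image of $\partial$ is the kernel of $H^c(M)\to H^c(M^0)$.*

*(b) If $H^{c-1-p}(M^p)=0$ for $0\le p\le c-2$, then the kernel of $\partial$ is the image of $H^0(M^{c-1})$.*

*Proof.* Split the sequence into short exact sequences $0\to Z^p\to M^p\to Z^{p+1}\to0$, with $Z^0=M$ and $Z^c=M^c$. Then $\partial$ is the composite of the middle arrows in the exact sequences
$$H^{c-p-1}(M^p)\to H^{c-p-1}(Z^{p+1})\to H^{c-p}(Z^p)\to H^{c-p}(M^p).$$
In (a) these arrows are surjective for $p\ge1$. In (b) they are injective for $p\le c-2$. ∎

### 6.2 The minimal model and its base locus

We use Kawamata–Viehweg vanishing, the rationality of klt singularities [17], and the following two results.

* **[18, Theorem 1.2 and Corollary 3.9.2].** A projective klt pair $(Z,\Delta)$, with $\Delta$ a big $\mathbb R$-divisor and $K_Z+\Delta$ pseudo-effective, has a $\mathbb Q$-factorial log terminal model. The log canonical divisor of this model is semiample.
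* **[19, Theorem 18.22].** Suppose that $(Z,\sum b_jD_j)$ is log canonical, that $K_Z$ and the effective Weil divisors $D_j$ are $\mathbb Q$-Cartier, and that all the $D_j$ pass through one point. Then $\sum b_j\le\dim Z$.

*Proof of Proposition 9.* Start with any resolution $Y_0$ of $Y$. Choose an integer $r>\max\{a,1\}$ and general hyperplane sections $H_1,\dots,H_r$ on $Y_0$. Put $\Delta=\frac ar\sum H_j$. The pair $(Y_0,\Delta)$ is klt, $\Delta$ is big, and $K_{Y_0}+\Delta$ is pseudo-effective.

Let $Y_0\dashrightarrow Y'$ be a log terminal model, and denote push-forwards to $Y'$ by primes. The semiample divisor $K_{Y'}+\Delta'$ defines a fibration $Y'\to B'$. It is not big, by the definition of $a$, so the general fibre $G'$ has positive dimension $g$.

Take a resolution $B$ of $B'$, and a smooth birational model $\widehat Y$ with morphisms to $Y_0$, $Y'$ and $B$. On general fibres we obtain a birational morphism $\mu:G\to G'$. Part (a) follows from the defining property of a log terminal model.

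The pair $(G',\Delta'|_{G'})$ is klt, the divisor $H'|_{G'}$ is big, and
$$K_{G'}+aH'\equiv0. \tag{6.1}$$
In particular $a$ is rational. Write $\Delta'|_{G'}\sim_{\mathbb Q}A'+E'$, with $A'$ ample and $E'$ effective. For small $\epsilon>0$, the boundary $(1-\epsilon)\Delta'|_{G'}+\epsilon E'$ is klt, and its log canonical divisor is numerically $-\epsilon A'$. Vanishing gives $H^j(G',\mathcal O)=0$ for $j>0$. The same holds for $G$, since $G'$ has rational singularities.

An effective divisor in $|K_G+tH|$ pushes forward to an effective divisor numerically equivalent to $(t-a)H'$. This is impossible for $t<a$. For $t=a$ the push-forward must be zero. The ratio of two nonzero sections is then a function on the normal variety $G'$ with no zeros or poles, and so is constant. This proves (b).

For (c), consider $Z=H_1'\cap\dots\cap H_r'\subset Y'$. We claim that every component $Z_0$ of $Z$ has codimension greater than $a$. Choose an effective Cartier divisor $D_0$ containing $Z_0$. For small rational $\epsilon>0$, the pair $(Y',\Delta'+\epsilon D_0)$ is still klt. Cut by $\dim Z_0$ general very ample divisors, and apply [19, Theorem 18.22] at a remaining point of $Z_0$. This gives
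$$a+\epsilon\le\operatorname{codim}Z_0,$$
as claimed. It follows that $Z\cap G'$ has codimension greater than $a$ in $G'$, if it is nonempty.

Off $Z$, the rational map $Y'\dashrightarrow\mathbb P^n$ is a morphism which pulls $\mathcal O(1)$ back to $H'$. Indeed, let the linear form $\ell_j$ define $H_j$. The map $Y_0\dashrightarrow Y'$ extracts no divisors, so the functions $x_l/\ell_j$ have no poles outside $H_j'$. They are regular there because $Y'$ is normal.

Now let $1\le k\le\min\{a,g\}$. Let $T'\subset G'$ be the intersection of $g-k$ general very ample divisors, and let $D$ be the sum of their classes. Then $T'$ is irreducible and klt. It avoids $Z$, since $k\le a$.

By Bertini's theorem, $T=\mu^{-1}(T')$ is smooth, irreducible and birational to $T'$. It meets the open set on which $\widehat Y\to X$ is an embedding. Thus $H'$ is a nef and big Cartier divisor on $T'$, with $\mu^*H'=H$. Adjunction and (6.1) give
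$$K_T=K+\mu^*D,\qquad D\equiv K_{T'}+aH'.$$
By Serre duality and the rationality of the singularities of $T'$,
$$H^j(T,K(t))^*\cong H^{k-j}(T',D-tH').$$
For $j<k$ and $t<a$ this group vanishes, since $D-tH'-K_{T'}\equiv(a-t)H'$ is nef and big. This is (2.3).

If $a$ is an integer, then $K(a)$ pushes forward to a numerically trivial divisor on $T'$. The argument used for (b) gives $h^0(T,K(a))\le1$. Finally, if $k<g$, choose one of the cutting divisors in twice a very ample class. The image of $T$ then has dimension $k$ and even degree, so it does not lie in a $k$-plane. ∎
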